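\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\KL}{KL}
\newcommand{\tiso}{\tau_{\mathrm{iso}}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title[Non-isomorphic spanning trees]{The minimum number of non-isomorphic spanning trees in a regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a connected $d$-regular graph on $n$ vertices has at least $\alpha^n\exp(-(5/2+o_d(1))\,n\log d/d)$ non-isomorphic spanning trees, where $\alpha\approx2.956$ is Otter's constant. The constant $5/2$ is best possible, and this confirms a conjecture of Beke in its sharp form. We also find the optimal constant for every triangle density; for triangle-free graphs it is $3/2$.
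\end{abstract}

\maketitle

\section{Introduction}

How few isomorphism types can the spanning trees of a connected regular graph have? Let $\tau(G)$ be the number of spanning trees of $G$, and $\tiso(G)$ the number of their isomorphism classes. The first quantity depends little on the graph: by results of McKay~\cite{McKay}, Alon~\cite{Alon} and Kostochka~\cite{Kostochka}, it is $(d-o(d))^n$ for every connected simple $d$-regular graph on $n$ vertices. For the second, the benchmark is the complete graph. Let $r_n$ count the rooted trees on $n$ vertices up to isomorphism.

\begin{theorem}[Otter~\cite{Otter}]\label{thm:otter}
There is a constant $\alpha\approx2.956$ such that
\[
\tiso(K_n)=\Theta(n^{-5/2}\alpha^n),\qquad r_n=\Theta(n^{-3/2}\alpha^n),\qquad \sum_{n\ge1}r_n\alpha^{-n}=1.
\]
\end{theorem}

Lee~\cite{Lee} showed that $\tiso(G)$ is exponential in $n$ for connected regular graphs of large degree. Wang~\cite{Wang} obtained the base $\alpha-o_d(1)$ for pseudorandom graphs, and Beke, Bo\v{s}kovi\'c, Kam\v{c}ev and Wang~\cite{BBKW} obtained the base $e-o_d(1)$ in general. Beke~\cite{Beke} then proved that $\tiso(G)\ge\alpha^n\exp(-o_d(n))$ for all connected $d$-regular graphs, and indicated how to reduce the error in the exponent to $O(n/\log d)$. Under a minimum-degree condition alone, the growth can be polynomial~\cite{BMS,YZ}.

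The paper~\cite{Beke} also constructs graphs for which the error is at least $(5/2+o_d(1))n\log d/d$. It conjectures that the error is always $O(n\log d/d)$, and suggests that $5/2$ is the right constant. We prove both statements. Define $\gamma(G)\in[0,1]$ by saying that $G$ has $\gamma(G)nd^2/6$ triangles, so that the ends of an average edge have $\gamma(G)d$ common neighbours.

\begin{theorem}\label{thm:main}
If $G$ is a connected simple $d$-regular graph on $n$ vertices, then
\[
\tiso(G)\ge\alpha^n\exp\left(-\Bigl(\frac32+\gamma(G)+o_d(1)\Bigr)\frac{n\log d}{d}\right),
\]
where $o_d(1)\to0$ as $d\to\infty$, uniformly in $n$ and $G$. In particular,
\[
\tiso(G)\ge\alpha^n\,d^{-(5/2+o_d(1))n/d}.
\]
\end{theorem}

Since $\tiso(G)\ge1$ takes care of bounded $d\ge2$, this gives the conjecture of~\cite{Beke} in full. The constant $3/2+\gamma$ is optimal for every $\gamma\in[0,1]$, as we show in Section~\ref{sec:remarks}. The theorem also says that a graph close to the minimum has $\gamma(G)$ close to $1$, and so looks locally like a clique. This is a form of the structure predicted in~\cite{Beke}.

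The proof in~\cite{Beke} assembles a spanning tree from rooted trees of a fixed small size $k$. Each piece loses a power of $k$, so that method would need pieces with about $d$ vertices to reach our error term. We instead take most of the randomness from a uniform spanning tree of a subgraph of $G$. To the Galton--Watson description of unlabelled trees~\cite{FFP,PS} we add an entropy argument with a random order, in the spirit of Radhakrishnan~\cite{Rad}. Entropy and Br\'egman's inequality were applied to tree embeddings in~\cite{BBKW}, and M\'esz\'aros and Peled~\cite{MP} used the relative entropy between a uniform spanning tree and independent choices of parents, which is our quantity $L$ below.

\section{Proof sketch}

Let $\beta$ be the distribution that gives each isomorphism class $Q$ of rooted trees probability $\alpha^{-|Q|}$. The class of a random rooted spanning tree of $G$ has entropy $n\log\alpha$ minus its relative entropy from $\beta$. We therefore grow a tree inside $G$ that imitates $\beta$, and pay for each departure in relative entropy.

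\subsection{The complete graph case}
A sample from $\beta$ can be generated in three stages. First comes a \emph{core}, the subtree of a critical Galton--Watson tree spanned by randomly marked vertices. Next, small forests called \emph{bundles} are attached independently to the core. Finally, each core vertex receives a Poisson number of leaves.

To span $K_n$, the core must have the right size up to $O(\sqrt n)$, which has probability of order $1/n$. The bundles are unconstrained. The leaves must use exactly the remaining vertices, which has probability of order $n^{-1/2}$. Forgetting the root loses another factor $n$. This explains the factor $n^{-5/2}$, and we show that a general graph pays this price at most $(1+o_d(1))n/d$ times.

\subsection{Growing the core}
We fix a subgraph $H=G[W]$ whose vertex set has the density of the Galton--Watson tree inside a large sample from $\beta$. The core is spanned by randomly marked vertices of a uniform spanning tree of $H$. By counting unmarked leaves in two ways, we show that the core meets a typical neighbourhood in the expected number of vertices, up to $O(\sqrt d)$.

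\subsection{Recovering the core}
The main step bounds the information needed to locate the core in $H$, given its isomorphism type. We reveal the core one path at a time, in a random order. If every vertex chose its parent uniformly, this information would be computed by a telescoping sum. The true choices differ from uniform ones by a total relative entropy $L$, which the matrix-tree theorem controls. We show that the core costs $L$, up to a smaller error. Together with forgetting the root, this is at most $(1+\gamma(G)+o_d(1))n\log d/d$.

\subsection{Completing the tree}
The bundles are embedded by a random greedy process at cost $O(n/d)$. There is always room for them, because a constant proportion of the vertices is left for the last stage. Each remaining vertex then joins a random neighbour in the core, and Br\'egman's inequality bounds the cost by $\frac12n\log d/d+O(n/d)$.

\section{Auxiliary lemmas}

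From now on, $G$ is a connected $d$-regular graph on a set $V$ of $n$ vertices, $d$ is large, and $N=n/d$. Let $A$ be the adjacency matrix of $G$ divided by $d$. It is a symmetric contraction for the Euclidean norm $\|\cdot\|$ on $\mathbb R^V$. We identify numbers with constant functions. The positive constants $c$ and $K$ may change between occurrences. They and all implicit constants are absolute unless a subscript indicates otherwise. Logarithms are natural.

We write $\KL(\mu\,\|\,\nu)$ for relative entropy, and allow a random variable to stand for its distribution. We use the chain rule, convexity and the data-processing inequality. We also use that $\KL(\mu\,\|\,\nu)\ge0$ whenever $\nu$ has total mass at most $1$, and that
\begin{equation}\label{eq:gibbs}
\E_\mu g\le \KL(\mu\,\|\,\nu)+\log\E_\nu e^g .
\end{equation}

We begin with the Boltzmann sampler for rooted trees~\cite{FFP,PS}. Put $\rho=1/\alpha$. Take a Galton--Watson tree with offspring distribution $\Poi(1)$, called the \emph{skeleton}. Independently for every skeleton vertex $x$, every $k\ge2$ and every rooted class $Q$, attach to $x$ a $\Poi(\rho^{k|Q|}/k)$ number of groups, each consisting of $k$ copies of $Q$. Here attaching a rooted forest means joining its roots to $x$. Call the resulting rooted tree $\mathcal B$.

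For $t>0$, mark each non-root skeleton vertex independently with probability $1-e^{-t}$, and number the marks in a uniformly random order. The \emph{core} is the smallest subtree containing the root and the marks. Its \emph{shape} is its isomorphism class as a rooted tree with numbered marks, and $\pi_t$ is the distribution of the shape. Shapes have no nontrivial automorphisms. Let $a_t\in(0,1]$ be the solution of
\begin{equation}\label{eq:a}
a_t=e^{-t-1+a_t}.
\end{equation}
It is continuous and decreasing in $t\ge0$, with $a_0=1$.

\begin{lemma}\label{lem:boltz}
The following hold.
\begin{enumerate}
\item[(i)] The class of $\mathcal B$ has distribution $\beta$.
\item[(ii)] A shape with $s$ vertices and $k$ marks has $\pi_t$-probability
\[
e^{-(1-a_t)s}\,e^{-t(s-1-k)}(1-e^{-t})^k/k!.
\]
\item[(iii)] Let $t=1$. There are constants $\mu>0$ and $\nu_J\ge0$, indexed by the rooted forests $J$ with at least two vertices, with the following property. Given the shape, $\mathcal B$ is obtained by independently attaching to each core vertex $\Poi(\nu_J)$ copies of each $J$, and $\Poi(\mu)$ leaves. Moreover, $\sum_J\nu_Je^{c|J|}<\infty$, and the constants
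\[
m=\sum_J\nu_J|J|,\qquad p=\frac1{1+m+\mu},\qquad w=\frac p{1-a_1}
\]
satisfy $0<w<1$.
\end{enumerate}
\end{lemma}

We call the forests $J$ in (iii) \emph{bundles}.

\begin{proof}
A rooted tree is a root together with a multiset of rooted trees, so Theorem~\ref{thm:otter} gives $\prod_Q(1-\rho^{|Q|})=\rho$. For $0<z<1$, a sum $\sum_{k\ge1}k\Poi(z^k/k)$ of independent terms equals $j$ with probability $(1-z)z^j$.

We prove (i) by induction on $|Q|$. The skeleton children of the root carry a Poisson process of copies of $\mathcal B$. Each class $Q'$ smaller than $Q$ has intensity $\rho^{|Q'|}$ by induction, and so the other classes have total intensity $\sum_{|Q'|\ge|Q|}\rho^{|Q'|}$. Hence $\PP(\mathcal B\cong Q)=\rho^{|Q|-1}\prod_{Q'}(1-\rho^{|Q'|})=\rho^{|Q|}$.

The subtree of a skeleton child contains no mark with probability $a_t$. The children whose subtrees contain a mark, and the other children, form independent Poisson processes of total intensities $1-a_t$ and $a_t$. By induction, a given core with unnumbered marks therefore has probability $e^{-(1-a_t)s}e^{-t(s-1-k)}(1-e^{-t})^k$ divided by its number of automorphisms. These automorphisms act freely on the $k!$ numberings, which gives (ii).

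For (iii), the bundles are the groups and the mark-free subtrees with at least two vertices, and $\mu$ is the intensity of mark-free subtrees with one vertex. The total size of the groups at a vertex has an exponential moment, because $\sum_{k\ge2}\sum_Qz^{k|Q|}$ converges for $z<\sqrt\rho$. Let $g>0$ be its mean. The skeleton of a mark-free subtree is a subcritical $\Poi(a_1)$ Galton--Watson tree, whose size has an exponential moment and mean $1/(1-a_1)$. Thus $m+\mu=g+a_1(1+g)/(1-a_1)$, and $w=1/(1+g)$.
\end{proof}

In the next two lemmas, $H=G[W]$ is connected and has minimum degree at least $wd/2$. We write $d_y$ for the degree of $y$ in $H$, and $P$ for the transition matrix of simple random walk on $H$. Fix a root $o\in W$ and put
\[
L=\log\frac{\prod_{y\in W\setminus\{o\}}d_y}{\tau(H)},\qquad
\sigma_U(x)=\sum_{y\in U,\ y\sim x}\frac1{d_y}\quad(U\subseteq W,\ x\in V).
\]
The eigenvalue count in the following proof is the spectral embedding argument of Lyons and Oveis Gharan~\cite{LOG}.

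\begin{lemma}\label{lem:count}
We have $L+\log n\le(\tr P^2+\tr P^3)\log d+O(N)$.
\end{lemma}

\begin{proof}
Let $1=\lambda_1>\lambda_2\ge\cdots$ be the eigenvalues of $P$. Then $\sum_i\lambda_i=0$ and $\sum_i\lambda_i^2=O(N)$. The matrix-tree theorem gives
\[
L=\log\Bigl(\sum_yd_y/d_o\Bigr)-\sum_{i\ge2}\log(1-\lambda_i).
\]
For $-1\le\lambda<1$ we have
\[
-\log(1-\lambda)\le\lambda+K\lambda^2+(\lambda^2+\lambda^3)\log d+\log^+\frac1{d^2(1-\lambda)}.
\]
This is clear for $\lambda\le1/2$. For larger $\lambda$ it follows from $0\le1-(\lambda^2+\lambda^3)/2\le3(1-\lambda)$. Summing over $i\ge2$,
\[
L+\log n\le2\log n+(\tr P^2+\tr P^3-2)\log d+O(N)+\int_0^{d^{-2}}|I_\varepsilon|\,\frac{d\varepsilon}\varepsilon,
\]
where $I_\varepsilon=\{i\ge2:1-\lambda_i\le\varepsilon\}$. As $\log(n/d)\le N$, it suffices to show that $|I_\varepsilon|=O(n\sqrt\varepsilon)$ for $\varepsilon\le d^{-2}$.

Choose eigenfunctions $\varphi_i$ that are orthonormal for the weights $d_y$. Fix $x\in W$, put $u^2=\sum_{i\in I_\varepsilon}\varphi_i(x)^2$, and suppose that $u>0$. The function $\varphi=u^{-1}\sum_{i\in I_\varepsilon}\varphi_i(x)\varphi_i$ satisfies
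\[
\varphi(x)=u,\quad\sum_yd_y\varphi(y)=0,\quad\sum_yd_y\varphi(y)^2=1,\quad\sum_{yz\in E(H)}(\varphi(y)-\varphi(z))^2\le\varepsilon.
\]
Let $\ell$ be the distance from $x$ to $\{\varphi\le u/2\}$. Cauchy--Schwarz along a shortest path gives $u^2\le4\varepsilon\ell$. The ball of radius $\ell-1$ about $x$ has at least $(\ell-1)wd/6$ vertices, and $\varphi>u/2$ on this ball. Hence $\ell-1=O(d^{-2}u^{-2})$. Together these give $u^2=O(\varepsilon+\sqrt\varepsilon/d)=O(\sqrt\varepsilon/d)$. Multiplying by $d_x$ and summing over $x$ finishes the proof.
\end{proof}

We need three standard facts about a uniform spanning tree $F$ of a connected multigraph.
\begin{itemize}
\item Its edges form a determinantal process. The kernel $I$ is an orthogonal projection, and $I(e,\cdot)$ is the unit electric current between the ends of $e$~\cite{BP}.
\item The number of edges of $F$ in any fixed set is distributed as a sum of independent Bernoulli variables~\cite{HKPV}.
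\item Decreasing events that depend on disjoint sets of edges are negatively correlated~\cite{Lyons}.
\end{itemize}
The next lemma is a quantitative form of the leaf count of Nachmias and Peres~\cite{NP}, and uses an averaging argument similar to theirs.

\begin{lemma}\label{lem:leaves}
Let $\emptyset\ne S\subseteq W$ and $U=W\setminus S$. Let $F$ be a uniform spanning tree of the multigraph $H/S$ obtained by identifying the vertices of $S$, and let $\Lambda=\{y\in U:\deg_F(y)=1\}$. Then
\[
\E\bigl\|A\one_\Lambda-A(\one_Ue^{-\sigma_U})\bigr\|^2=O(N).
\]
\end{lemma}

\begin{proof}
Root $F$ at $S$. For $y\in U$, let $\xi_y=\deg_F(y)-1$ be the number of children of $y$. Since $\deg_F(y)\ge1$ always, $\xi_y$ is a sum of independent Bernoulli variables, say with means $\kappa_{y,i}$. As $I$ is a projection,
\[
\Var\xi_y=\sum_{e\ni y}\sum_{e'\not\ni y}I(e,e')^2 .
\]
If $e=yz$ with $z\in U$, the other edges at $z$ avoid $y$ and carry total current $1-I(e,e)$. By Cauchy--Schwarz, they contribute at least $(1-2I(e,e))/d_z$. Thus
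\[
\E\xi_y\ge\Var\xi_y\ge\sigma_U(y)-\delta_y,\qquad\text{where }\delta_y=\frac{4\,\E\deg_F(y)}{wd}\text{ and }\sum_y\delta_y=O(N).
\]

An edge from $z\in U$ to $S$ is at least as likely to be the parent edge of $z$ as any other edge at $z$, since replacing the latter by the former is an injection on trees. So the parent of $z$ lies in $U$ with probability at most $P(z,U)$. Summing over $z$ gives $\sum_{y\in U}\E\xi_y\le\sum_{y\in U}\sigma_U(y)$. Consequently
\[
\sum_y|\E\xi_y-\sigma_U(y)|=O(N),\qquad\sum_{y,i}\kappa_{y,i}^2=\sum_y(\E\xi_y-\Var\xi_y)=O(N).
\]
Since $|\PP(\xi_y=0)-e^{-\E\xi_y}|\le\sum_i\kappa_{y,i}^2$, we get $\sum_{y\in U}|\PP(y\in\Lambda)-e^{-\sigma_U(y)}|=O(N)$. Each term is at most $1$, so the sum of their squares is also $O(N)$.

It remains to bound the variance of $A\one_\Lambda$. The event $y\in\Lambda$ says that $F$ has at most one edge at $y$, so it is decreasing. For distinct $y,z\in U$, it follows that $\Cov(\one_\Lambda(y),\one_\Lambda(z))\le0$ if they are non-adjacent. If they are adjacent, ignoring the edge $yz$ in one event bounds the covariance by $\PP(yz\in F)$. The entries of $A^2$ lie in $[0,1/d]$, so $\sum_x\Var(A\one_\Lambda(x))\le3N$.
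\end{proof}

Our last lemma uses Br\'egman's inequality~\cite{Bregman}: a balanced bipartite graph with positive degrees $q_y$ on one side has at most $\prod_y(q_y!)^{1/q_y}$ perfect matchings.

\begin{lemma}\label{lem:bregman}
Let $S,Y\subseteq V$ be disjoint, and suppose that every $y\in Y$ has at least $wd/8$ neighbours in $S$. Let each $y\in Y$ independently choose a uniform neighbour in $S$, and let $\xi_x$ be the number of vertices choosing $x$. Then
\[
\KL\bigl(\xi\,\|\,\Poi(\mu)^{\otimes S}\bigr)\le\tfrac12N\log d+O(N+\varepsilon^2),
\]
where $\varepsilon^2=\|A\one_S-p\|^2+\|A\one_Y-p\mu\|^2$.
\end{lemma}

\begin{proof}
For $x\in S$ put $\lambda_x=\E\xi_x=A(\one_Y/A\one_S)(x)$. Then $\lambda_x=O(1)$ and $\sum_{x\in S}(\lambda_x-\mu)^2=O(\varepsilon^2)$. Write $d_S(y)$ for the number of neighbours of $y$ in $S$, and put $q_y=\sum_{x\in S,\,x\sim y}\xi_x\ge1$.

Replacing each $x$ by $\xi_x$ clones shows that at most $\prod_y(q_y!)^{1/q_y}/\prod_x\xi_x!$ choices give a prescribed value of $\xi$. By Stirling's bound,
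\[
\frac{\log q!}{q}\le\log q-1+\frac{\log(e^2q)}{2q},
\]
and the right-hand side is concave for $q\ge1$. With $\bar q_y=\E q_y$, the relative entropy is therefore at most
\[
\mu|S|+\sum_{y\in Y}\Bigl(\log\frac{\bar q_y}{\mu d_S(y)}-1\Bigr)+\sum_{y\in Y}\frac{\log(e^2\bar q_y)}{2\bar q_y}.
\]
We have $\sum_y\bar q_y/d_S(y)=\sum_x\lambda_x^2$ and $|Y|=\sum_x\lambda_x$. As $\log v\le v-1$, the first two terms total at most $\sum_x(\lambda_x-\mu)^2/\mu=O(\varepsilon^2)$.

For the last sum, note that $\bar q_y/d=A(\one_S\lambda)(y)$, so $\sum_y(\bar q_y/d-p\mu)^2=O(\varepsilon^2)$. There are $O(\varepsilon^2)$ terms with $\bar q_y<p\mu d/2$, and each is at most $1$. Every other term is at most
\[
\frac{\log d+O(1)}{2p\mu d}\bigl(1+O(|\bar q_y/d-p\mu|)\bigr).
\]
Since $|Y|\le p\mu n+\varepsilon\sqrt n$, these add up to at most $\frac12N\log d+O(N+\varepsilon\sqrt n\log d/d)$. Finally, $\varepsilon\sqrt n\log d/d\le\varepsilon\sqrt N\le\varepsilon^2+N$.
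\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Write $\gamma=\gamma(G)$. We first choose the subgraph in which the core will grow.

\begin{claim}\label{cl:W}
There is a set $W\subseteq V$ such that $H=G[W]$ is connected, $A\one_W\ge w/2$ everywhere, $\|A\one_W-w\|^2=O(N)$, and $\tr P^2+\tr P^3\le(1+\gamma+o_d(1))N$.
\end{claim}

\begin{proof}
Form $W_0$ by keeping each vertex independently with probability $w$. Then $\E\|A\one_{W_0}-w\|^2\le N$, and each vertex has fewer than $wd/2$ neighbours in $W_0$ with probability at most $e^{-cd}$. The number of triangles in $G[W_0]$ has mean $w^3\gamma nd^2/6$ and variance $O(nd^4)$. So we may fix $W_0$ with $\|A\one_{W_0}-w\|^2\le4N$, with at most $4ne^{-cd}$ such deficient vertices, and with at most $(w^3\gamma+o_d(1))nd^2/6$ triangles.

Add all neighbours of the deficient vertices. The set is now dominating and induces at most $2N/w$ components. While it is disconnected, two of its components can be joined by adding at most two vertices. The final set $W$ has $O(N)$ more vertices than $W_0$, and $O(nd)$ more triangles. This gives the first three properties.

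Put $\varepsilon_y=|A\one_W(y)-w|$. Then $1/d_y=(1+O(\varepsilon_y))/(wd)$ and $\sum_y\varepsilon_y=O(n/\sqrt d)$. Hence $\tr P^2\le\sum_{y\in W}1/d_y=(1+o_d(1))N$. Each vertex lies in at most $d^2$ triangles, so summing $6/(d_xd_yd_z)$ over the triangles $xyz$ of $H$ gives $\tr P^3\le(\gamma+o_d(1))N$.
\end{proof}

Fix this $W$ and a root $o\in W$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:L}
L+\log n\le(1+\gamma+o_d(1))N\log d.
\end{equation}
For every $U\subseteq W$ we have $\sigma_U=A(\one_U/A\one_W)$, so
\begin{equation}\label{eq:sigma}
0\le\sigma_U\le2/w,\qquad\|\sigma_U-A\one_U/w\|^2=O(N).
\end{equation}

\subsection{The core is evenly spread}
Let $T$ be a uniform spanning tree of $H$ rooted at $o$, and let $f(y)$ be the parent of $y$. Give each $y\in W\setminus\{o\}$ an independent exponential clock of rate $1$. At time $t$, mark the vertices whose clocks have rung, and number them in the order of ringing. Let $T_t$ be the core spanned by $o$ and these marks, and $\sh(T_t)$ its shape. Write
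\[
S_t=V(T_t),\qquad U_t=W\setminus S_t,\qquad\sigma_t=\sigma_{U_t}.
\]
Given $T_t$ and its marks, the other edges of $T$ form a uniform spanning tree of $H/S_t$. Note that $\|\sigma_0-1\|^2=O(N)$ by \eqref{eq:sigma}.

\begin{claim}\label{cl:even}
For $0<t\le1$ we have $\E\|\sigma_t-a_t\|^2=O(N/t^2)$.
\end{claim}

\begin{proof}
Put $a=a_t$, $U=U_t$ and $\theta=e^{-t}$, so that $\theta/e=ae^{-a}$. Let $\Lambda$ be the set of unmarked non-root leaves of $T$. Lemma~\ref{lem:leaves} with $S=\{o\}$, followed by the independent marking, gives $\E\|A\one_\Lambda-\theta w/e\|^2=O(N)$. The same lemma, applied conditionally on $T_t$ with $S=S_t$, gives $\E\|A\one_\Lambda-A(\one_Ue^{-\sigma_t})\|^2=O(N)$. Set
\[
B=A/w,\qquad s=\min(B\one_U,1),\qquad\omega=\one_Ue^{-s},\qquad\zeta=e^s-e^a.
\]
Since $B\one_U\le B\one_W$, both $\|s-B\one_U\|^2$ and $\|s-\sigma_t\|^2$ are $O(N)$. Therefore
\[
\eta=|B\omega-\theta/e|+|s-B\one_U|\qquad\text{satisfies}\qquad\E\|\eta\|^2=O(N).
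\]
From $B\one_U=e^aB\omega+B(\omega\zeta)$ we obtain the pointwise bound
\begin{equation}\label{eq:fixed}
|s-a|\le B(\omega|\zeta|)+e\eta.
\end{equation}

Multiply by $\omega|\zeta|$ and sum over $V$. On the left we use $|\zeta|\le e|s-a|$. On the right we use the symmetry of $B$ and $2|\zeta(x)\zeta(y)|\le\zeta(x)^2+\zeta(y)^2$. As $|\zeta|\le e$, this gives
\[
\frac1e\sum\omega\zeta^2\le\sum\omega\zeta^2\,B\omega+e\sum\omega|\zeta|\eta\le\frac\theta e\sum\omega\zeta^2+2e\sum\omega|\zeta|\eta.
\]
By Cauchy--Schwarz, $\sum\omega\zeta^2=O(\|\eta\|^2/t^2)$. Substituting in \eqref{eq:fixed} yields $\|s-a\|=O(\|\eta\|/t)$, as required.
\end{proof}

\subsection{Recovering the core from its shape}
We reveal $T$ in the order of Wilson's algorithm~\cite{Wilson}, starting with all the clocks. When the clock of a vertex $y_1$ outside the current core rings, we reveal $y_2=f(y_1)$, $y_3=f(y_2)$, and so on, until we reach a vertex $y_{\ell+1}$ of the current core. We call $y_1\cdots y_\ell$ a \emph{branch}. For $y\ne o$, let $t_y$ be the time at which its branch is added. Let $\widetilde P_y$ be the distribution of $f(y)$ given everything revealed before it, and put $P_y=P(y,\cdot)$ and $D_y=\KL(\widetilde P_y\,\|\,P_y)$. The chain rule gives
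\begin{equation}\label{eq:chain}
\E\sum_{y\ne o}D_y=L.
\end{equation}
When discussing a single branch, we write $\sigma$ for the value of $\sigma_t$ just before it is added. For $1\le i\le\ell+1$ we put
\[
b_i^-=\sum_{j<i}P(y_j,y_i),\qquad b_i^+=\sum_{i<j\le\ell}P(y_j,y_i).
\]

Fix $t\in(0,1]$ and put $a=a_t$. Given a shape, consider the following random attempt to embed it in $H$. Send the root to $o$. Then embed the branches in the order given by the marks, each from its point of attachment outwards. A child of a vertex placed at $x$ goes to an unused neighbour $y$ of $x$ with probability proportional to $1/d_y$. Applied to $\sh(T_t)$, this procedure returns $T_t$ with probability
\[
R=\prod_{y\in S_t\setminus\{o\}}\frac1{d_yz_y},\qquad\text{where }z_{y_i}=\sigma(y_{i+1})-b_{i+1}^+.
\]

If $T_t$ has $k$ marks, the probability of its actual value, including the numbered marks, is
\[
\Pi=\frac{\tau(H/S_t)}{\tau(H)}\,e^{-t(|W|-1-k)}\frac{(1-e^{-t})^k}{k!}.
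\]
The conditional distribution of $T_t$ given its shape has nonnegative relative entropy from the output of the procedure. So $\KL(\sh(T_t)\,\|\,\pi_t)$ is at most the expectation of $\log(\Pi/(R\,\pi_t(\sh(T_t))))$. Now use Lemma~\ref{lem:boltz}(ii), the bound $\tau(H/S_t)\le\prod_{y\in U_t}d_y$, and the identity $-t=\log a+1-a$. We get
\begin{equation}\label{eq:start}
\KL(\sh(T_t)\,\|\,\pi_t)\le L+\E\Bigl[|U_t|\log a+(1-a)|W|+\sum_y\log z_y\Bigr].
\end{equation}
Here and in the next two displays, $y$ ranges over $S_t\setminus\{o\}$.

Let $\psi:[0,2/w]\to\mathbb R$ agree with $\log$ on $[a_1,2/w]$, and with its tangent at $a_1$ on $[0,a_1]$. Then $\psi\ge\log$, $c\le\psi'\le K$, and $|\psi'(v)-1|\le K|v-1|$. Let $\Psi$ be its antiderivative with $\Psi(1)=-1$.

Let $\sigma^y=\sigma_U$, where $U$ consists of the non-root vertices whose parents are revealed after $f(y)$, and put $\psi_y=\psi\circ\sigma^y$. This function is known before $f(y)$ is revealed. Writing $P_y\psi_y$ for its mean under $P_y$, we have
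\[
\sum_y\log z_y\le\sum_yP_y\psi_y+\Sigma_1+\Sigma_2,
\]
where
\[
\Sigma_1=\sum_y\bigl(\psi_y(f(y))-P_y\psi_y\bigr),\qquad\Sigma_2=\sum_y\bigl(\psi(z_y)-\psi_y(f(y))\bigr).
\]

The main term telescopes. For fixed $x\in W$, the step at $y$ lowers the current value of $\sigma_U(x)$ by $P(y,x)$, to $\sigma^y(x)$. Since $\psi$ is increasing,
\[
\sum_{y\in S_t\setminus\{o\}}P(y,x)\psi_y(x)\le\Psi(\sigma_0(x))-\Psi(\sigma_t(x)).
\]
Taylor's theorem gives $\Psi(v)\le-1+K(v-1)^2$ and $\Psi(v)\ge v\log a-a+c(v-a)^2$. Also $\sum_{x\in W}\sigma_t(x)=|U_t|$. On summing over $x$, the first two terms in the bracket in \eqref{eq:start} cancel. With
\[
\Delta_t=\E\sum_{x\in W}(\sigma_t(x)-a_t)^2,
\]
we arrive at
\begin{equation}\label{eq:key}
\KL(\sh(T_t)\,\|\,\pi_t)+c\Delta_t\le L+\E\Sigma_1+\E\Sigma_2+O(N).
\end{equation}

\subsection{The two error terms}
The sum $\Sigma_1$ measures the effect of parents not being uniform.

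\begin{claim}\label{cl:one}
For every $\kappa>0$ and $t\in(0,1]$,
\[
\E\Sigma_1\le\frac L\kappa+K\kappa e^{K\kappa}\Bigl(N+\Delta_t+\int_0^t\Delta_u\,|da_u|\Bigr).
\]
\end{claim}

\begin{proof}
For $t_y\le t$, the function $\zeta_y=\psi_y-\psi(a_{t_y})$ is bounded and satisfies $|\zeta_y|\le K|\sigma^y-a_{t_y}|$. It is known before $f(y)$ is revealed, and so is the event $t_y\le t$. Applying \eqref{eq:gibbs} to $\kappa\zeta_y$ gives
\[
\widetilde P_y\zeta_y-P_y\zeta_y\le D_y/\kappa+\kappa e^{K\kappa}P_y(\zeta_y^2).
\]
By \eqref{eq:chain}, it remains to bound the sum of the terms $P_y(\zeta_y^2)$.

Fix $x\in W$ and follow the bounded quantity $v=\sigma_U(x)-a_u$ through the exploration, where $u$ is the current time. At the step at $y$, the value of $v^3/3$ falls by $P(y,x)v^2+O(P(y,x)^2)$. Between steps it grows by $v^2|da_u|$. Therefore
\[
\sum_{y:\,t_y\le t}P(y,x)(\sigma^y(x)-a_{t_y})^2\le\frac{(\sigma_0(x)-1)^3-(\sigma_t(x)-a_t)^3}3+\int_0^t(\sigma_u(x)-a_u)^2|da_u|+O(1/d).
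\]
Bound each cube by a constant times the corresponding square, sum over $x$, and take expectations.
\end{proof}

The sum $\Sigma_2$ arises because a branch is revealed in one direction and embedded in the other. To first order, each edge of $H$ between two of its vertices has the same effect in both directions.

\begin{claim}\label{cl:two}
Let $u\in(0,1]$ and $q=1-a_u$. Then $\E\Sigma_2\le KqL+O_u(N)$ for all $t\in(0,1]$.
\end{claim}

\begin{proof}
A branch contributes
\begin{equation}\label{eq:branch}
\sum_{i=2}^{\ell+1}\bigl(\psi(\sigma(y_i)-b_i^+)-\psi(\sigma(y_i)-b_i^-)\bigr)
\end{equation}
to $\Sigma_2$. We have $b_i^\pm=O(\min(1,\ell/d))$. So changing the range of summation to $1\le i\le\ell$ costs $O(\ell/d)$, which is $O(N)$ over all branches. We use this range from now on.

The degrees of $H$ are comparable, so $\sum_ib_i^+\le K\sum_ib_i^-$. Since $\widetilde P_{y_i}$ vanishes on $\{y_1,\dots,y_{i-1}\}$,
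\begin{equation}\label{eq:b}
b_i^-\le KP_{y_i}(\{y_1,\dots,y_{i-1}\})\le KD_{y_i}.
\end{equation}
Call $y\in W$ \emph{exceptional} if
\[
|A\one_W(y)-w|+|\sigma_0(y)-1|+|\sigma_u(y)-a_u|>q/2.
\]
By Claims~\ref{cl:W} and~\ref{cl:even}, the expected number of exceptional vertices is $O_u(N)$.

First consider a branch added by time $u$. If $y_i$ is not exceptional, both arguments of $\psi$ in \eqref{eq:branch} lie between $\sigma_u(y_i)$ and $\sigma_0(y_i)$, and hence within $2q$ of $1$. The $i$th term is then $b_i^--b_i^++O(q(b_i^-+b_i^+))$. If $y_i$ is exceptional, it is $b_i^--b_i^++O(1)$. Moreover,
\[
\sum_i(b_i^--b_i^+)=\sum_{j<i\le\ell}\bigl(P(y_j,y_i)-P(y_i,y_j)\bigr).
\]
A pair of non-exceptional vertices contributes $O(qP(y_j,y_i))$ to this sum. All pairs containing a given exceptional vertex contribute $O(1)$ together. By \eqref{eq:b} and \eqref{eq:chain}, these branches contribute at most $KqL+O_u(N)$ in expectation.

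A branch added after time $u$ contributes $O(\sum_ib_i^-)$, and the exceptional vertices account for $O_u(N)$ of the expected total. If $y_i$ is not exceptional, then $\sigma_0(y_i)-\sigma_u(y_i)\ge q/2$, so $y_i$ has at least $cqd$ neighbours in $S_u$. Each of them has maximal $\widetilde P_{y_i}$-probability, by the replacement argument in Lemma~\ref{lem:leaves}. Hence the conditional probability $h_i$ that the branch ends at this step is at least $cq$, and
\[
b_i^-\le\frac{Ki}d\le\frac{Kih_i}{qd}.
\]
The expected sum of $ih_i$ over all steps equals the expected sum of the branch lengths, which is less than $n$. So the remaining contribution is $O_u(N)$.
\end{proof}

We now use \eqref{eq:key} twice. Let $\Delta^*=\sup_{t\le1}\Delta_t$, which is finite. Take $u=1$, and let $\kappa$ be a small enough absolute constant. As relative entropy is nonnegative, \eqref{eq:key} and the two claims give $c\Delta^*\le O(L+N)+c\Delta^*/2$. Thus $\Delta^*=O(N\log d)$ by \eqref{eq:L}.

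Next take $t=1$ and arbitrary $u$ and $\kappa$. Using this bound before time $u$ and Claim~\ref{cl:even} afterwards,
\[
\Delta_1+\int_0^1\Delta_v\,|da_v|\le KqN\log d+O_u(N).
\]
Hence $\KL(\sh(T_1)\,\|\,\pi_1)\le L+L/\kappa+O_\kappa(qN\log d)+O_{\kappa,u}(N)$. Choosing $\kappa$ large, then $u$ small, and then $d$ large, we conclude that
\begin{equation}\label{eq:core}
\KL(\sh(T_1)\,\|\,\pi_1)\le L+o_d(1)N\log d.
\end{equation}

\subsection{Attaching the bundles}
Put $S=S_1$ and $\delta^2=\|A\one_S-p\|^2+N$. Since $p=w(1-a_1)$, Claims~\ref{cl:W} and~\ref{cl:even} and \eqref{eq:sigma} give
\begin{equation}\label{eq:delta}
\E\delta^2=O(N).
\end{equation}
In this subsection we condition on $T_1$ and its marks, and run a new process for time $u\in[0,1]$.

Let $Y_u$ be the set of unused vertices, starting with $Y_0=V\setminus S$. Put $c_0=p\mu/8$, and let $Z_u$ be the largest subset of $Y_u$ in which every vertex has at least $c_0d$ neighbours. Call $x\in S$ \emph{active} if it has at least $c_0d$ neighbours in $Z_u$. Each active $x$ receives a copy of each bundle $J$ with $|J|\le\sqrt d$ at rate $\nu_J$. The copy is embedded one vertex at a time, parents first. Each vertex goes to a uniformly random unused neighbour in $Z_u$ of the image of its parent, where $x$ acts as the parent of the roots.

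The intended density of $Y_u$ is $v_u=1-p-pmu$, which decreases to $v_1=p\mu$. Let $e_u=\|A\one_{Y_u}-v_u\|$, so that $e_0\le\delta$.

\begin{claim}\label{cl:bundles}
We have $\E e_u^2=O(\delta^2)$ for all $u\in[0,1]$. The numbers of copies of the bundles attached to the vertices of $S$ have joint relative entropy $O(\delta^2)$ from independent $\Poi(\nu_J)$ variables.
\end{claim}

\begin{proof}
Fix $u$ and write $Y,Z,v$ for $Y_u,Z_u,v_u$. The set $Z$ is obtained from $Y$ by repeatedly deleting a vertex of degree less than $c_0d$. If $k$ vertices are deleted, at most $c_0dk$ edges of $G[Y]$ meet them. Only $b=O(e_u^2)$ vertices have fewer than $4c_0d$ neighbours in $Y$, and at least $2c_0d(k-b)$ edges of $G[Y]$ meet the deleted vertices. Hence $k\le2b$. It follows that $h=A\one_Z$ satisfies $\|h-v\|=O(e_u)$, and that $O(e_u^2)$ vertices of $S$ are inactive.

Let $\iota_u(z)$ be the current rate at which $z$ is used. We show that
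\begin{equation}\label{eq:drift}
\|A\iota_u-pm\|=O(e_u+\delta).
\end{equation}
First allow each bundle vertex to go to any neighbour in $Z$ of the image of its parent, so that the embedding need not be injective. Let $\iota'$ be the resulting rate, counted with multiplicity.

Let $S'$ be the active set, $M$ the transition matrix of simple random walk on $G[Z]$, and $\varphi=A(\one_{S'}/h)/h$ on $Z$. Consider a bundle vertex at distance $k\ge1$ from the point of attachment $x$. By reversibility, the probability that it goes to $z\in Z$, summed over $x\in S'$, is $h(z)M^{k-1}\varphi(z)$.

We have $c_0\le h\le1$ on $Z\cup S'$. So $0\le\varphi\le c_0^{-2}$ and $\|\one_Z(\varphi-p/v^2)\|=O(e_u+\delta)$. The matrix $M$ fixes constants and is a contraction for the Euclidean norm weighted by $h$. Uniformly in $k$, it follows that
\[
\bigl\|\one_Z(hM^{k-1}\varphi-p/v)\bigr\|=O(e_u+\delta),\qquad\text{and so}\qquad\bigl\|A(\one_ZhM^{k-1}\varphi)-p\bigr\|=O(e_u+\delta).
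\]
Sum over the vertices of all permitted bundles, with weights $\nu_J$. The total weight is $m-O(1/d)$, so \eqref{eq:drift} holds for $\iota'$. Also $\iota'=O(1)$ pointwise.

Requiring unused vertices multiplies the probability of each injective embedding of $J$ by at most $(1-|J|/(c_0d))^{-|J|}=1+O(|J|^2/d)$. Thus $\iota_u\le\iota'+O(1/d)$ pointwise. The two functions are bounded and have the same sum, so $\|\iota_u-\iota'\|^2=O(N)$. This proves \eqref{eq:drift}.

The process $A\one_{Y_u}-A\one_{Y_0}+\int_0^uA\iota_s\,ds$ is a martingale. Attaching $J$ causes a jump of squared norm at most $|J|^2/d$, and happens at total rate at most $n\nu_J$. So the martingale has expected squared norm $O(N)$. With \eqref{eq:drift}, this gives
\[
\E e_u^2\le K\delta^2+K\int_0^u\E e_s^2\,ds,
\]
and Gr\"onwall's inequality proves the first assertion.

For the second, compare with the process in which every $J$ arrives at every $x\in S$ at rate $\nu_J$. Let it use the same embedding rule until the first arrival that our process forbids. The density of our trajectory with respect to this one is $\exp(\int_0^1F_u\,du)$, where $F_u$ is the total rate of forbidden arrivals. Since $F_u=O(e_u^2+ne^{-c\sqrt d})$, the relative entropy of the trajectories is $O(\delta^2)$. Passing to the counts cannot increase it.
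\end{proof}

\subsection{Attaching the leaves}
Let $X$ be the set of vertices of $Y_1$ with fewer than $wd/8$ neighbours in $S$. Every vertex has at least $wd/2-1$ neighbours in $W\setminus\{o\}$, and each of them is marked at time $1$ with probability $1-1/e$. Hence $\E|X|\le ne^{-cd}$. Join every vertex of $Y_1\setminus X$ to an independent uniform neighbour in $S$. This gives a tree $T'$ on $V\setminus X$, rooted at $o$.

Apply Lemma~\ref{lem:bregman} with $Y=Y_1\setminus X$, conditionally on the core and the embedded bundles. By Claim~\ref{cl:bundles} and \eqref{eq:delta}, its parameter satisfies $\E\varepsilon^2=O(N)$.

Record the shape of the core, the bundle counts and the leaf counts, indexing the counts by the vertices of the shape. We compare this record with the corresponding record for $\mathcal B$ from Lemma~\ref{lem:boltz}(iii). By convexity, our conditional bounds remain valid on average when we condition only on the earlier parts of the record. The chain rule, \eqref{eq:core}, Claim~\ref{cl:bundles} and Lemma~\ref{lem:bregman} therefore bound the relative entropy by $L+(\frac12+o_d(1))N\log d$.

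The record determines the rooted class $[T']$. Writing $\mathbb H$ for Shannon entropy, Lemma~\ref{lem:boltz}(i) gives
\[
\E|T'|\log\alpha-\mathbb H([T'])=\KL([T']\,\|\,\beta)\le L+\bigl(\tfrac12+o_d(1)\bigr)N\log d.
\]

Extend $T'$ to a spanning tree of $G$, and choose an isomorphism from it to a fixed representative of its unrooted class. This class and the images of $o$ and $X$ determine $[T']$. The image of $X$ is a random subset of an $n$-set with expected size at most $ne^{-cd}$, so its entropy is $O(N)$ by subadditivity. Hence
\[
\mathbb H([T'])\le\log\tiso(G)+\log n+O(N).
\]
Combining the last two displays with \eqref{eq:L} and $\E|T'|=n-O(N)$,
\[
\log\tiso(G)\ge n\log\alpha-\bigl(\tfrac32+\gamma+o_d(1)\bigr)N\log d.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:remarks}

The optimality of $5/2$ was shown in~\cite{Beke} by hanging many near-cliques from the same vertices. Mixing near-cliques with near-complete bipartite graphs shows that Theorem~\ref{thm:main} is optimal at every triangle density.

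\begin{lemma}\label{lem:sharp}
For every $\gamma\in[0,1]$ and every large $d$, there are arbitrarily large connected $d$-regular graphs $G$ with $\gamma(G)=\gamma+O(1/d)$ and
\[
\tiso(G)\le\alpha^n\exp\Bigl(-\bigl(\tfrac32+\gamma\bigr)\frac{n\log d}d+O(n/d)\Bigr),
\]
where $n$ is the order of $G$. For $\gamma=0$ they can be taken to be bipartite.
\end{lemma}

\begin{proof}
A \emph{block} is a copy of $K_{d+1}$ or $K_{d,d}$ with one edge $xy$ removed. Take vertices $u_i,v_i$ for $i\in\mathbb Z/k\mathbb Z$, with edges $v_iu_{i+1}$. For each $i$, add $d-1$ blocks of the same kind, and join their vertices $x$ and $y$ to $u_i$ and $v_i$ respectively. The graph is connected and $d$-regular, and it is bipartite if all blocks are. For large $k$, choose the kinds so that a proportion $\gamma+O(1/d)$ of the vertices lie in blocks of the first kind. Then $\gamma(G)=\gamma+O(1/d)$.

For each $i$, a spanning tree connects $u_i$ to $v_i$ through at most one block. In each other block, it consists of one rooted tree hanging from $u_i$ or $v_i$, or of two rooted trees, one hanging from each. For a block of order $s$, Theorem~\ref{thm:otter} bounds the number of possibilities up to isomorphism by $M=K\alpha^sd^{-3/2}$.

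For a bipartite block we may take $M=K\alpha^sd^{-2}$. To see this, note that exactly $d$ vertices of the one or two trees must lie on the side of $x$. We show that one or two independent copies of $\mathcal B$ have total size $s$ and satisfy this parity condition with probability $O(s^{-2})$. Use Lemma~\ref{lem:boltz}(iii), and let $\ell$ count the bundles that are rooted trees on three vertices. There are two such trees, and both have positive intensity.

Condition on everything except which of the two each of these bundles is. The total size is then known. The choices are independent, and each changes the parity count by one, so that count takes a given value with probability $O((\ell+1)^{-1/2})$. The total size is $s$ with probability $O(s^{-3/2})$. Finally, for a small constant $c'$, it is exponentially unlikely that the size is $s$ and $\ell\le c's$. Indeed, cores with at most $cs$ vertices are exponentially unlikely to grow to size $s$, while for larger cores $\ell$ is Poisson with mean $\Omega(s)$. This gives the stated value of $M$.

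A block through which the tree passes has at most $sr_s\le d^2M$ possibilities. The other blocks with the same index are interchangeable, so we only need their multiset of outcomes. Including the choice of whether to use $v_iu_{i+1}$, each index has at most $(KM/d)^{d-1}$ possibilities. Thus a block contributes a factor $O(\alpha^sd^{-5/2})$ if $s=d+1$, and $O(\alpha^sd^{-3})$ if $s=2d$. Multiplying over the blocks proves the lemma.
\end{proof}

We have not determined the next term in the exponent. The only losses in our proof that exceed $O(n/d)$ beyond the main term come from Claims~\ref{cl:one} and~\ref{cl:two}, and we expect that they can be removed.

\begin{conjecture}
There is an absolute constant $c>0$ such that $\tiso(G)\ge\alpha^n(cd^{-5/2})^{n/d}$ for all connected $d$-regular graphs $G$ on $n$ vertices.
\end{conjecture}

Our argument controls the embeddings only of the trees produced by our process. It does not settle the conjecture of~\cite{BBKW} that every $n$-vertex tree has at most $(d/e)^n\exp(O(n\log d/d))$ embeddings in an $n$-vertex graph of maximum degree $d$.

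\end{document}
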